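\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm, amssymb, amsmath, enumerate, mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathbb O}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ts}{\otimes}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
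\DeclareMathOperator{\Db}{D^b}

\begin{document}

\title{The derived category of the Cayley plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faenzi and Manivel proved that $27$ explicit homogeneous bundles form a
full strongly exceptional collection on the Cayley plane $\OO\PP^2$. We
give a short, self-contained proof of their theorem, with no restriction
to subvarieties. Fullness is deduced from the self-duality, up to twist,
of the third and fourth symmetric powers of the normal bundle.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The Cayley plane}
We work over $\CC$, on the $16$-dimensional homogeneous variety
$X=\OO\PP^2=E_6/P_1\subset\PP^{26}$. Manivel \cite{Man11} constructed on
$X$ a strongly exceptional collection of the maximal length $27$. Faenzi
and Manivel \cite{FM15} then modified it, and showed that the new
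collection generates $\Db(X)$. Their theorem is the starting point of
\cite{BKS20}, which treats the general hyperplane section of $X$. Full
exceptional collections on generalized flag varieties have since been
constructed in \cite{SvdK24}. This does not by itself decide whether a
given collection is full, since in general maximal length does not imply
fullness \cite{Kra24}.

The proof in \cite{FM15} has two stages. First, many tensor bundles are
shown to lie in the subcategory generated by the collection. Then an object
orthogonal to this subcategory is restricted to the quadrics of dimension
seven and eight in $X$. This second stage relies on the octonionic geometry
of $X$, on Kapranov's collection for quadrics, on Kn\"orrer's theorem, and on
a triviality criterion for complexes. In this note we shorten the first
stage and dispense with the second. Section \ref{1} expresses a few
symmetric and exterior powers in terms of simpler bundles. Section \ref{2}
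contains the only cohomology computation that we need. The theorem is
proved in Section \ref{3}.

\subsection*{Homogeneous bundles and their slopes}
The semisimple part of a Levi factor $L$ of $P_1$ is $\Spin_{10}$.
Accordingly, we write a weight of $E_6$ as $(\lambda;s)$, where
$\lambda\in\QQ^5$ is a weight of $\Spin_{10}$ and $s\in\QQ$. The scalar
product is $\lambda\cdot\lambda'+\frac43ss'$. The positive roots are the
roots $(e_i\pm e_j;0)$ of $L$, for $i<j$, and the sixteen roots:
\begin{equation}\label{roots}
(\pm\tfrac12,\pm\tfrac12,\pm\tfrac12,\pm\tfrac12,\pm\tfrac12;\tfrac34),
\qquad\mbox{with an even number of minus signs}.
\end{equation}
The two minuscule weights and the half-sum of the positive roots are:
\[
\om_1=(0,0,0,0,0;1),\qquad \om_6=(1,0,0,0,0;\tfrac12),\qquad
\rho=(4,3,2,1,0;6).
\]
This is \cite[Planche V]{Bou68}, with the first five coordinates reversed
and with $\om_1$ as last basis vector.

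Let $\cE_\om$ be the irreducible homogeneous bundle attached to an
$L$-dominant weight $\om=(\lambda;s)$, signs being chosen so that
$\cE_{\om_1}=\sO_X(1)$. Its slope $\mu=c_1/\mathrm{rank}$ equals $s$.
An irreducible bundle is thus determined by a $\Spin_{10}$-module and a
slope. Tensor products and Schur powers of irreducible bundles split as the
corresponding $\Spin_{10}$-modules do, into summands which all have the
same slope. By \eqref{roots}, the tangent bundle $\cT_X$ has slope $\frac34$ and
corresponds to a half-spin module $\Delta$. In particular the canonical
bundle is $\sO_X(-12)$.

We put $\cS=\cE_{\om_6}$ and $\cS_k=\cE_{k\om_6}$. These bundles correspond
to the vector representation $U=\CC^{10}$ and to its traceless symmetric
powers. Therefore:
\[
\mu(\cS_k(t))=t+\tfrac k2,\qquad \cS_k^*\cong\cS_k(-k),\qquad
\Sym^2\cS\cong\cS_2\oplus\sO_X(1).
\]

\subsection*{The main result}
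Let $\cA=(\cS_2^*,\cS^*,\sO_X)$ and $\cC=(\cS^*,\sO_X)$.

\begin{thm*}[Faenzi--Manivel]
The Lefschetz collection
\[
\cA,\ \cA(1),\ \cA(2),\ \cC(3),\ \cC(4),\ \ldots,\ \cC(11)
\]
is strongly exceptional and generates $\Db(\OO\PP^2)$.
\end{thm*}

The idea is the following. Take the twists of $\sO_X$, $\cS$ and $\cS_2$
with slope in an interval $[a,a+12]$. We find a bundle $Y$ of slope $a+6$,
a twist of $\Sym^3\cS$ or of $\Sym^4\cS$, which can be built from them
without using the slope $a+12$. Being self-dual up to twist, $Y$ can also
be built without using the slope $a$. Bott's theorem shows that the slope
$a$ really occurs in the first expression, so one end of the interval can
be traded for the other. Hence the interval can be moved freely, and we reach
all line bundles.

Proving fullness through stability under twists is the strategy that
Fonarev \cite{Fon13} used for Grassmannians, by means of explicit staircase
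complexes. Here the duality argument takes the place of such complexes.
Lemmas \ref{bundles} to \ref{sym3} are variants of computations in
\cite[Section 1]{FM15}. We prove them again, and avoid the six-term exact
sequence constructed there. The cohomological facts of Section \ref{2} go
back to \cite{Man11}, where they are checked case by case. The new steps
are Lemma \ref{sym4} and Proposition \ref{slide}.

\section{Generating the symmetric powers of $\cS$}\label{1}

Brackets $\langle\cdots\rangle$ will denote the thick subcategory generated
by some objects, that is, the smallest full triangulated subcategory of $\Db(X)$
containing them and closed under direct summands. Given an interval $[a,b]$,
we set:
\begin{align*}
\sR[a,b]&=\langle\,\mbox{twists of $\sO_X$ and $\cS$ with slope in $[a,b]$}\,\rangle,\\
\sW[a,b]&=\langle\,\mbox{twists of $\sO_X$, $\cS$ and $\cS_2$ with slope in $[a,b]$}\,\rangle.
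\end{align*}
Twisting by $\sO_X(t)$ changes the interval into $[a+t,b+t]$, and dualizing
changes it into $[-b,-a]$. We write $E\sim F$ modulo $\sM$ when
$\langle E,\sM\rangle=\langle F,\sM\rangle$.

The first lemma collects the representation theory used in this section.

\begin{lem}\label{bundles}
The following statements hold.
\begin{enumerate}[i)]
\item The normal bundle of $X\subset\PP^{26}$ is $\cS(1)$.
\item The trivial bundle $\mathfrak e_6\ts\sO_X$ has a filtration with
quotients $\Omega_X$, $\sO_X\oplus\wedge^2\cS(-1)$, $\cT_X$.
\item We have $\wedge^2\cT_X\cong\wedge^3\cS$, and $\wedge^3\cT_X$ is a
direct summand of $\wedge^2\cS\ts\Omega_X(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Under $\Spin_{10}$, the module $\CC^{27}$ is the sum of a trivial module, a
half-spin module and $U$. The first two form the affine tangent space of $X$
at the base point, so the normal bundle is a twist of $\cS$. Its slope is
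$(27-12)/10=\frac32$, whence i).

For ii), filter $\mathfrak e_6$ by the Lie algebra of $P_1$ and its
nilradical. The middle quotient is the Lie algebra $\CC\oplus\wedge^2U$ of
$L$, and has slope zero.

The three highest weights of $\Delta$ are:
\[
\tfrac12(1,1,1,1,1),\qquad \tfrac12(1,1,1,-1,-1),\qquad \tfrac12(1,1,-1,1,-1).
\]
Taking wedge products of weight vectors, we get highest weight vectors in
$\wedge^2\Delta$ and $\wedge^3\Delta$, of weights $(1,1,1,0,0)$ and
$\frac12(3,3,1,1,-1)$. By Weyl's formula they generate submodules of
dimensions $120=\binom{16}2$ and $560=\binom{16}3$, so both exterior powers
are irreducible. The first weight is the highest weight of $\wedge^3U$. The
second is the sum of the highest weights $(1,1,0,0,0)$ of $\wedge^2U$ and
$\frac12(1,1,1,1,-1)$ of $\Delta^*$. This gives iii), since the slopes agree:
they are $\frac32$ in the first case and $\frac94$ in the second.
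\end{proof}

\begin{lem}\label{koszul}
We have:
\begin{align}
\label{T1} \cT_X&\sim\cS(1) &&\mbox{modulo }\langle\sO_X,\sO_X(1)\rangle,\\
\label{T2} \wedge^2\cT_X&\sim\Sym^2\cS(2) &&\mbox{modulo }\sR[0,\tfrac52],\\
\label{T3} \wedge^3\cT_X&\sim\Sym^3\cS(3) &&\mbox{modulo }\sW[0,4].
\end{align}
\end{lem}

Here and below, twists are applied after symmetric and exterior powers.

\begin{proof}
Let $\cT$ be the restriction to $X$ of the tangent bundle of $\PP^{26}$.
The normal sequence $0\to\cT_X\to\cT\to\cS(1)\to0$ induces exact sequences:
\[
0\to\wedge^p\cT_X\to\wedge^p\cT\to\wedge^{p-1}\cT\ts\cS(1)\to\cdots\to
\cT\ts\Sym^{p-1}\cS(p-1)\to\Sym^p\cS(p)\to0.
\]
The Euler sequence shows that
$\wedge^j\cT\in\langle\sO_X,\ldots,\sO_X(j)\rangle$. So the intermediate
terms are generated by the bundles $\Sym^k\cS(t)$ with $0\le k<p$ and
$k\le t\le p$. Now take $p=1,2,3$.
\end{proof}

The next three lemmas draw one consequence from each of these relations.

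\begin{lem}\label{wedge2}
We have:
\[
\wedge^2\cS\in\langle\cS(-1),\sO_X,\sO_X(1),\sO_X(2),\cS(2)\rangle
\subset\sR[-\tfrac12,\tfrac52].
\]
In particular, $\cS\ts\sR[a,b]\subset\sW[a-1,b+2]$.
\end{lem}

\begin{proof}
By \eqref{T1} and its dual:
\begin{equation}\label{tangent}
\cT_X\in\langle\sO_X,\sO_X(1),\cS(1)\rangle,\qquad
\Omega_X\in\langle\cS(-2),\sO_X(-1),\sO_X\rangle.
\end{equation}
The first claim now follows from Lemma \ref{bundles} ii). If $\cS(t)$ has
slope $s$, we deduce that $\cS\ts\cS(t)=\Sym^2\cS(t)\oplus\wedge^2\cS(t)$
lies in $\sW[s-1,s+2]$. Since $\cS\ts\sO_X(t)$ has slope $t+\frac12$, the second
claim follows.
\end{proof}

\begin{lem}\label{period}
The bundle $\wedge^3\cS$ lies in $\sW[0,3]$. Moreover, $\sW[a,b]$ is
generated by $\sR[a,b]$ together with any three consecutive twists of $\cS_2$
whose slopes lie in $[a,b]$.
\end{lem}

\begin{proof}
Since $\Sym^2\cS(2)\cong\cS_2(2)\oplus\sO_X(3)$, Lemma \ref{bundles} iii) and
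\eqref{T2} give $\wedge^3\cS\sim\cS_2(2)$ modulo $\sR[0,3]$. This proves the
first claim. The functor $E\mapsto E^*(3)$ preserves $\wedge^3\cS$ and
$\sR[0,3]$, and sends $\cS_2(2)$ to $\cS_2(-1)$. Hence:
\[
\cS_2(-1)\sim\wedge^3\cS\sim\cS_2(2)\qquad\mbox{modulo }\sR[0,3].
\]
The two outer bundles have slopes $0$ and $3$. So for each integer $s$, the
twists of $\cS_2$ of slopes $s$ and $s+3$ are equivalent modulo $\sR[s,s+3]$,
which proves the second claim.
\end{proof}

\begin{lem}\label{sym3}
We have
$\Sym^3\cS(3)\in\langle\wedge^2\cS(-1),\sW[0,\frac92]\rangle
\subset\sW[-\frac32,\frac92]$.
\end{lem}

\begin{proof}
The inclusion is given by Lemma \ref{wedge2}. By \eqref{T3} and Lemma
\ref{bundles} iii), it is enough to prove the statement for
$\wedge^2\cS\ts\Omega_X(2)$ in place of $\Sym^3\cS(3)$. By \eqref{tangent},
$\Omega_X(2)$ lies in $\langle\cS,\sO_X(1),\sO_X(2)\rangle$. Multiplying these
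three generators by the five of Lemma \ref{wedge2}, we find:
\[
\wedge^2\cS\ts\Omega_X(2)\in
\langle\cS\ts\cS(-1),\ \cS\ts\cS(2),\ \sR[\tfrac12,\tfrac92]\rangle.
\]
Here $\cS\ts\cS(2)$ lies in $\sW[\frac32,\frac92]$ by Lemma \ref{wedge2}. Finally
$\cS\ts\cS(-1)$ is the sum of $\wedge^2\cS(-1)$ and of $\Sym^2\cS(-1)$, which
lies in $\sW[0,0]$.
\end{proof}

To reach the fourth symmetric power, we multiply once more by $\cS$.

\begin{lem}\label{sym4}
We have $\Sym^4\cS(3)\in\sW[-1,\frac{21}2]$.
\end{lem}

\begin{proof}
Write $\sW=\sW[-1,\frac{21}2]$, and let $\sN$ be the thick subcategory of
objects $E$ such that $\cS\ts E\in\sW$. Since $\Sym^4\cS$ is a summand of
$\cS\ts\Sym^3\cS$, we want $\Sym^3\cS(3)\in\sN$. By Lemma \ref{sym3}, it
suffices to show that $\sN$ contains $\sW[0,\frac{17}2]$ and $\wedge^2\cS(-1)$.
We already know from Lemma \ref{wedge2} that it contains $\sR[0,\frac{17}2]$.
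Let $\cK$ be the Schur power of $\cS$ for the partition $(2,1)$, so that:
\[
\cS\ts\wedge^2\cS\cong\cK\oplus\wedge^3\cS,\qquad
\cS\ts\Sym^2\cS\cong\cK\oplus\Sym^3\cS.
\]

Let $t\in\{4,5,6\}$. By Lemma \ref{wedge2} we have
$\wedge^2\cS(t)\in\sR[\frac72,\frac{17}2]\subset\sN$, so $\cK(t)\in\sW$. By
Lemma \ref{sym3} we have $\Sym^3\cS(t)\in\sW[-\frac12,\frac{15}2]\subset\sW$.
Therefore $\Sym^2\cS(t)\in\sN$. Thus $\sN$ contains the twists of $\cS_2$ of
slopes $5,6,7$, and Lemma \ref{period} yields $\sW[0,\frac{17}2]\subset\sN$.

In particular $\Sym^2\cS(-1)\in\sN$, so $\cK(-1)\in\sW$. By Lemma
\ref{period} we also have $\wedge^3\cS(-1)\in\sW[-1,2]\subset\sW$. Therefore
$\wedge^2\cS(-1)\in\sN$.
\end{proof}

\section{Cohomology of the bundles in the collection}\label{2}

We use the following part of Bott's theorem \cite{Bot57}. If $\om$ is
dominant, then $\cE_\om$ has no higher cohomology. For any $L$-dominant $\om$,
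the bundle $\cE_\om$ is acyclic (all its cohomology groups vanish) if and only if
$\om+\rho$ is orthogonal to some root.

\begin{lem}\label{bott}
Let $\om=(m,n,0,0,0;s)$, with integers $m\ge n\ge0$. Put $d=m+n$, so that
$s\in\frac d2+\ZZ$.
\begin{enumerate}[i)]
\item If $s\ge\frac d2$, then $\cE_\om$ has no higher cohomology.
\item If $d\le3$ and $-12-\frac d2<s<\frac d2$, or if $d=4$ and $-2\le s<2$,
then $\cE_\om$ is acyclic.
\item The bundle $\cS_4(-8)$ is not acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
The weight $\om+\rho=(m+4,n+3,2,1,0;s+6)$ pairs positively with the positive
roots of $L$. Its fifth coordinate vanishes, so its products with the
roots \eqref{roots} are the numbers:
\[
s+6+\tfrac12\big(\pm(m+4)\pm(n+3)\pm2\pm1\big),
\]
with arbitrary signs. The smallest is $s+1-\frac d2$, so $\om$ is dominant
for $s\ge\frac d2$. This gives i). Since $\frac12(\pm2\pm1)$ takes the values
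$\pm\frac12,\pm\frac32$, one of the products vanishes exactly when:
\[
|s+6|\in\big[\tfrac{m-n}2-1,\tfrac{m-n}2+2\big]\cup
\big[\tfrac d2+2,\tfrac d2+5\big].
\]
If $d\le3$, then $m-n\le3$ and $n\le1$, so this union contains every
element of $\frac d2+\ZZ$ between $0$ and $\frac d2+5$. If $d=4$, it contains
$[4,7]$. This proves ii). For $\cS_4(-8)$ the union is $[1,7]$ while $s+6=0$,
whence iii).
\end{proof}

\begin{prop}\label{ext}
Let $E$ and $F$ be twists of $\sO_X$, $\cS$ or $\cS_2$, and put
$s=\mu(E)-\mu(F)$. Assume that $s\ge-12$ and $E\not\cong F(-12)$. If both are
twists of $\cS_2$, assume also that $s\ge-2$. Then $\Ext^i(F,E)=0$ for $i>0$.
If moreover $s\le0$, then $\Hom(F,E)$ is $\CC$ when $E\cong F$, and zero otherwise.
\end{prop}

\begin{proof}
Say $E$ is a twist of $\cS_k$ and $F$ is a twist of $\cS_l$. By Pieri's formula,
$\Sym^kU\ts\Sym^lU$ is a sum of Schur powers for partitions of $k+l$ with at
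most two parts. Restricting such a Schur power to $\Spin_{10}$ only produces
highest weights which are subpartitions \cite[\S25.3]{FH91}. So
$F^*\ts E$ is a sum of bundles as in Lemma \ref{bott}, of slope $s$ and with
$d\le k+l$. By Schur's lemma, $d=0$ occurs once if $k=l$, and does not occur
otherwise.

Our assumptions and Lemma \ref{bott} ii) imply that the summands with
$s<\frac d2$ are acyclic. The others have no higher cohomology. When $s\le0$,
the only possible summand of the second kind is $\sO_X$, and it occurs exactly
when $E\cong F$.
\end{proof}

\section{Proof of the main result}\label{3}

We need a formal property of mutations, analogous to the exchange lemma of
linear algebra.

\begin{lem}\label{exchange}
Let $E$ be an exceptional object of $\Db(X)$, and let $\sM$ be a thick
subcategory with $\Ext^\bullet(\sM,E)=0$. If $Y\in\langle E,\sM\rangle$ and
$\Ext^\bullet(Y,E)\ne0$, then $E\in\langle Y,\sM\rangle$.
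\end{lem}

\begin{proof}
The right mutation through $E$ is an exact functor $R$, with distinguished
triangles $R(Y)\to Y\to\Ext^\bullet(Y,E)^*\ts E$, see \cite{Bon89}. It kills
$E$ and fixes the objects of $\sM$, so $R(Y)\in\sM$. Hence the third term of
the triangle lies in $\langle Y,\sM\rangle$. This term is a non-zero direct sum
of shifts of $E$.
\end{proof}

For $a\in\frac12\ZZ$, put $\sW_a=\sW[a,a+\frac{23}2]$.

\begin{prop}\label{slide}
For all $a\in\frac12\ZZ$ we have $\sW_a=\Db(X)$.
\end{prop}

\begin{proof}
We first show that $\sW_a\subset\sW_{a+1/2}$. Up to a twist there are only two
values of $a$ to consider, and we define $E$ and $Y$ accordingly:
\begin{align*}
a&=-\tfrac32, & E&=\cS(-2), & Y&=\Sym^3\cS(3);\\
a&=-1, & E&=\sO_X(-1), & Y&=\Sym^4\cS(3).
\end{align*}
In both cases $E$ has slope $a$. Let $\sM=\sW[a+\frac12,a+\frac{23}2]$. By
Lemma \ref{period} we have $\sW_a=\langle E,\sM\rangle$. By Proposition
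\ref{ext}, $E$ is exceptional and $\Ext^\bullet(\sM,E)=0$.

Lemmas \ref{sym3} and \ref{sym4} give $Y\in\sW_a$. The bundle $Y^*\ts E$ is
$\Sym^3\cS\ts\cS(-8)$ or $\Sym^4\cS(-8)$, and has $\cS_4(-8)$ as a direct
summand. So $\Ext^\bullet(Y,E)\ne0$ by Lemma \ref{bott} iii), and Lemma
\ref{exchange} gives:
\[
\sW_a=\langle E,\sM\rangle\subset\langle Y,\sM\rangle.
\]
Now the functor $F\mapsto F^*(2a+12)$ sends $\sW_a$ to $\sW_{a+1/2}$. It
preserves $Y$, because $\cS^*\cong\cS(-1)$. Hence $Y\in\sW_{a+1/2}$, and since
$\sM\subset\sW_{a+1/2}$, the inclusion is proved.

It follows that $\sW_a$ contains $\sO_X(t)$ for all integers $t\le a$. Any
coherent sheaf has a left resolution by direct sums of these line bundles.
As $X$ is smooth, the sheaf is a direct summand, in $\Db(X)$, of any long
enough truncation of this resolution. So $\sW_a=\Db(X)$.
\end{proof}

We can now prove the theorem. The slopes of the $27$ bundles, in the given
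order, are:
\[
-1,-\tfrac12,0;\quad 0,\tfrac12,1;\quad 1,\tfrac32,2;\quad
\tfrac52,3;\quad\ldots;\quad\tfrac{21}2,11.
\]
Two of them differ by at most $12$, with equality only for the pair
$\cS_2^*$, $\sO_X(11)$. The twists of $\cS_2$ have slopes $-1,0,1$. So
Proposition \ref{ext} applies to every ordered pair of bundles of the
collection. Since the slopes are non-decreasing, the collection is strongly
exceptional.

Let $\sM$ be generated by the first $26$ bundles. By Lemma \ref{period} and
Proposition \ref{slide}:
\[
\langle\sO_X(-1),\sM\rangle=\sW[-1,\tfrac{21}2]=\Db(X).
\]
Proposition \ref{ext} gives $\Ext^\bullet(\sM,\sO_X(-1))=0$, while
$\Ext^{16}(\sO_X(11),\sO_X(-1))\ne0$ by Serre duality. By Lemma \ref{exchange},
$\sO_X(-1)$ lies in $\langle\sO_X(11),\sM\rangle$, which is therefore the whole
of $\Db(X)$. Finally, the triangulated subcategory generated by an exceptional
collection is admissible \cite{Bon89}, hence already closed under direct
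summands. So the collection is full. \qed

\end{document}
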